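# A causal bound on a time-dependent cosmological constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cosmological term $\Lambda$ generated by an arbitrary Lagrangian $L(F)$, for any gauge group. If the theory has no vacuum energy and is stable and causal for all field values, it obeys the dominant energy condition and $\Lambda\le\frac7{10}\rho$, where $\rho$ is its energy density. It therefore cannot imitate a constant $\Lambda$. For one or two fields the best coefficient is $\frac12$, which is the strong energy condition. For three fields we construct a causal theory that exceeds this value. Its cosmological term accelerates the early universe and later decays as $a^{-8}$.

*Key-words: Nonlinear gauge theories; causality; energy conditions*

## I. Introduction

In Weinberg's formulation of the cosmological constant problem [1], only the present value of $\Lambda$ has to be small. This leaves room for a $\Lambda$ that was once large, and raises the question of which fields can produce one.

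Novello, Barcelos-Neto and Salim [2] proposed that a gauge field can. They observed that a Lagrangian $Y(\mathcal G)$, with $\mathcal G=F^*_{\mu\nu}F^{\mu\nu}$, has the energy-momentum tensor $\Lambda g_{\mu\nu}$, where $\Lambda=\mathcal GY'-Y$. If this tensor is conserved by itself, $\Lambda$ is constant, as in the formulation of unimodular gravity in [3]. With a Yang–Mills term added, $\Lambda$ does evolve, and this is the mechanism of gauge-flation and of its dark energy version [4]. Triplets of Abelian fields can also give $p\simeq-\rho$ [5]. The stability of these models has been studied near their cosmological solutions [5,6].

More is known for a single Abelian field. The conditions for causality on all backgrounds were found in [7]. Russo and Townsend [8] proved that they imply the dominant energy condition and, assuming parity, the strong one. For scalar media, stability and subluminality imply the null energy condition [9], but this allows $p$ arbitrarily close to $-\rho$. We know of no counterpart of [8] for several gauge fields, which is the case needed for an isotropic homogeneous background.

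In this paper we treat every Lagrangian $L(F)$, for a gauge group of any dimension $N$. We call a theory *causal* if it satisfies conditions (i)–(iv) of Sec. II. We define $\Lambda=\frac14T^\mu{}_\mu$, and write $\rho$ and $p$ for the energy density and mean pressure of the field. Our results are the following.

**(a)** Every causal theory obeys the dominant energy condition. For every field and every observer it also obeys
$$p\ge-\tfrac35\rho,\qquad\text{that is,}\qquad \Lambda\le\tfrac7{10}\rho .$$

**(b)** Every causal theory obeys an integrated form of the strong energy condition: $\rho(sD,sB)\le2s\,\rho(D,B)$ for $0\le s\le1$.

**(c)** For $N\le2$ every causal theory obeys the strong energy condition $\Lambda\le\frac12\rho$, and this coefficient is optimal.

**(d)** For $N=3$ there is a causal theory, with gauge group $SU(2)$ or $U(1)^3$ and the usual weak-field limit, that violates the strong energy condition. In the Abelian case it has a flat Friedmann solution that accelerates from $a=0$ up to a finite scale factor and ends radiation dominated. Along it $\Lambda$ decreases strictly to zero.

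Thus the mechanism of [2] has a realization that is causal for all fields, and no such realization can approach de Sitter expansion. Result (d) also shows that the strong energy theorem of [8] does not extend to three fields.

Section II describes the general model. In Sec. III we derive (a), (b) and the inequality in (c). In Sec. IV we construct the theory (d) and show that (c) is optimal. Section V contains concluding remarks, and the Appendix verifies the causality of the theories of Sec. IV.

## II. The model

We use the signature $(+,-,-,-)$. Let $L$ be a smooth function of the field strength $F^I_{\mu\nu}$, $I=1,\dots,N$, minimally coupled to gravity. It is gauge and Lorentz invariant, and is defined on an invariant open set containing $F=0$. We do not assume parity.

In an orthonormal frame we regard the electric and magnetic fields as $N\times3$ matrices. Dot and cross products include the sum over $I$. With
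$$D=\frac{\partial L}{\partial E},\qquad H=-\frac{\partial L}{\partial B},\qquad \rho=E\cdot D-L,\tag{2.1}$$
the energy-momentum tensor has the standard form [10]
$$T^{00}=\rho,\qquad T^{0i}=(D\times B)_i,\qquad T^{ij}=(E\cdot D+H\cdot B-\rho)\,\delta_{ij}-E_i\cdot D_j-H_i\cdot B_j .\tag{2.2}$$
Invariance of $L$ under boosts gives
$$E\times H=D\times B.\tag{2.3}$$

We write $p_i=T^{ii}$, without summation, and $p=\frac13\sum_ip_i$. The tensor $T_{\mu\nu}$ is the sum of a traceless part and $\Lambda g_{\mu\nu}$, where
$$\Lambda=\tfrac14(\rho-3p)=\tfrac12(E\cdot D-H\cdot B)-L.\tag{2.4}$$
For $L=Y(\mathcal G)$ this is the cosmological term of [2].

Our first two conditions are:

**(i)** There is no vacuum energy: $L(0)=0$.

**(ii)** The map $(E,B)\mapsto W=(D,B)$ is a diffeomorphism onto $\mathbb R^{6N}$.

Condition (ii) says that the Hamiltonian $\rho(W)$ exists for all values of the canonical fields, as in Born–Infeld theory. Its gradient is $(E,H)$. Writing $W_i=(D_i,B_i)\in\mathbb R^{2N}$, we obtain from (2.2)
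$$\rho+p_3=W_1\cdot\frac{\partial\rho}{\partial W_1}+W_2\cdot\frac{\partial\rho}{\partial W_2},\tag{2.5}$$
and its cyclic permutations.

Consider now short waves travelling in a direction $\mathbf n$, which we take as the third axis. The constraints give $\delta W_3=0$. Let $w=(W_1,W_2)$, and let $K$ be the Hessian of $\rho$ with respect to $w$. Define the symmetric matrix $J$ by $w\cdot Jw=2(D\times B)_3$, so that $J^2=1$. The principal part of the field equations is
$$\partial_t\,\delta w+JK\,\partial_3\,\delta w=0.\tag{2.6}$$
The non-Abelian terms are of lower order. We require, for every $W$ and every $\mathbf n$:

**(iii)** Stability: $K-vJ$ is positive definite for some $v\in(-1,1)$, which may depend on $W$ and $\mathbf n$.

**(iv)** Subluminality: the wave speeds, which are the eigenvalues $c$ of $JK$, satisfy $|c|\le1$.

Condition (iii) says that the waves have positive energy for some observer moving along $\mathbf n$. It is the absence of ghosts and gradient instabilities in the sense used for scalar media in [9]. It implies that the speeds are real, but is a stronger requirement than that.

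The Lagrangian of [2] with a Yang–Mills term added does not meet these conditions. Take $L=\frac12(E^2-B^2)+Y(E\cdot B)$, with parallel $E$ and $B$ in a single internal direction. One of the waves travelling across the field has
$$c^2=\frac{1-Y''E^2}{1+Y''B^2}.\tag{2.7}$$
At fixed $E\cdot B$ we may take $E$ large and $B$ small. Then $c^2$ leaves $[0,1]$ unless $Y''=0$ (compare [7]). We must therefore allow a general $L$.

## III. An upper bound for $\Lambda$

We first obtain a sum rule for the wave speeds. Let $y=\partial\rho/\partial w$. The third component of (2.3) reads $y\cdot Jy=w\cdot Jw$. Differentiating with respect to $w$ gives $KJy=Jw$, that is,
$$\mathcal A\,Jy=w,\qquad \mathcal A=JK.\tag{3.1}$$

By (iii), $K-vJ=J(\mathcal A-v)$ defines a scalar product, and $\mathcal A$ is symmetric with respect to it. We can thus expand $Jy=\sum_\alpha\xi_\alpha$ in eigenvectors of $\mathcal A$ with distinct real eigenvalues $c_\alpha$. Since $J\mathcal A$ is symmetric, $\xi_\alpha\cdot J\xi_\beta=0$ for $\alpha\ne\beta$. The weights $\mu_\alpha=\xi_\alpha\cdot J\xi_\alpha$ satisfy
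$$\mu_\alpha(c_\alpha-v)=\xi_\alpha\cdot(K-vJ)\xi_\alpha\ge0.\tag{3.2}$$
From (3.1) we have $w=\sum c_\alpha\xi_\alpha$. Consequently,
$$\sum\mu_\alpha(1-c_\alpha^2)=0,\qquad w\cdot y=\sum\mu_\alpha c_\alpha,\qquad w\cdot Kw=\sum\mu_\alpha c_\alpha^3,\tag{3.3}$$
where the first relation is $y\cdot Jy=w\cdot Jw$. Subtracting multiples of it, we find
$$w\cdot y-w\cdot Kw=\sum\mu_\alpha(c_\alpha-v)(1-c_\alpha^2),$$
$$(1-v^2)\,w\cdot Kw=\sum\mu_\alpha(c_\alpha-v)\,(c_\alpha^2+c_\alpha v+v^2-c_\alpha^2v^2).$$
The last factor is at least $|c_\alpha v|-c_\alpha^2v^2$. By (3.2) and (iv), both sums are nonnegative, and so
$$0\le w\cdot Kw\le w\cdot y.\tag{3.4}$$

In terms of $f(s)=\rho(sw,W_3)$, this says $0\le s^2f''\le sf'$ for $s>0$. Hence $f$ is nondecreasing, convex in $s$, and concave in $s^2$. The same holds for every axis and every background.

To combine the three axes, fix $W$ and define, for $s_i\ge0$,
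$$R(s_1,s_2,s_3)=\rho(s_2s_3W_1,\;s_3s_1W_2,\;s_1s_2W_3).\tag{3.5}$$
This is the energy density after a compression by the factors $s_i$ at fixed fluxes. In each variable separately, $R$ is nondecreasing, convex in $s_i$ and concave in $s_i^2$. Comparison with its tangents gives
$$R-R|_{s_i=0}\;\le\;s_i\,\partial_iR\;\le\;2\,(R-R|_{s_i=0}).\tag{3.6}$$

On each face $s_i=0$, the function $R$ depends on a single product. For example,
$$R(s_1,s_2,0)=h_3(s_1s_2),\qquad h_3(s)=\rho(0,0,sW_3),$$
and we define $h_1,h_2$ in the same way. Since $h_3(s)=R(s,1,0)$, each $h_i$ is convex and nondecreasing. By (i), $h_i(0)=0$. Therefore
$$R\ge0,\qquad h_i\ge0,\qquad h_i(s)/s\ \text{ is nondecreasing.}\tag{3.7}$$

At $s_1=s_2=s_3=1$ we have $\partial_iR=\rho+p_i$, by (2.5). There (3.6) becomes
$$-p_i\le h_i(1)\le\tfrac12(\rho-p_i).\tag{3.8}$$
In particular $\rho-p_3\ge0$ in every frame. This says that $T_{\mu\nu}$ is nonnegative on any pair of future null vectors, which is the dominant energy condition.

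We now estimate $R(m,1,1)$, for $m\ge1$, from both sides. Concavity in $s_1^2$ gives
$$R(m,1,1)\le\rho+\tfrac12(m^2-1)(\rho+p_1).\tag{3.9}$$
For the other side, put $f(s)=R(m,s,s)$ with $s\ge1$. From (3.6) and (3.7),
$$sf'\le4f-2h_2(ms)-2h_3(ms)\le4f-2ms\,[h_2(1)+h_3(1)].$$
Thus $(f/s^4)'\le-2m\,[h_2(1)+h_3(1)]\,s^{-4}$. We integrate from $1$ to $\infty$, and use $f\ge0$ and (3.8), to obtain
$$R(m,1,1)\ge\tfrac23m\,[h_2(1)+h_3(1)]\ge-\tfrac23m\,(p_2+p_3).\tag{3.10}$$

For $m=2$, Eqs. (3.9) and (3.10) give
$$5\rho+3p_1+\tfrac83(p_2+p_3)\ge0.$$
The average over cyclic permutations is $5\rho+\frac{25}3p\ge0$. Together with $p\le\rho$, this proves (a):
$$p\ge-\tfrac35\rho,\qquad -\tfrac12\rho\le\Lambda\le\tfrac7{10}\rho.\tag{3.11}$$
No symmetry of the background has been used. The inequalities are linear in $T_{\mu\nu}$, so they also hold for averages over random fields.

It follows that $T_{\mu\nu}=\Lambda g_{\mu\nu}$ is possible only for $\Lambda=0$. In an expanding Friedmann universe where the field exchanges no energy with other matter, $\dot\rho=-3(\dot a/a)(\rho+p)$, and (3.11) gives
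$$|\Lambda|\le\tfrac7{10}\,\rho_0\,(a_0/a)^{6/5},\qquad a\ge a_0.\tag{3.12}$$
The decay of $\Lambda$ is thus forced by causality. If the universe is flat and the field is its only source, the deceleration parameter is at least $-\frac25$.

When $p$ is close to $-\rho$, the obstruction does not involve very strong fields. Suppose $p_1=p_2=p_3=(\delta-1)\rho$, with $\rho>0$ and $0<\delta\le\frac15$. In place of (3.10) we can use
$$R(m,1,1)\ge R(m,1,0)=h_3(m)\ge-mp_3 .$$
With (3.9) and $m=1+2\delta$, this requires $4\delta+2\delta^2\ge1$, which is false. The argument uses only states whose components $W_i$ are those of the background multiplied by factors in $[0,1+2\delta]$. Given (i), at one of these states the theory must be unstable, superluminal, or without a smooth Hamiltonian. This applies to the models of [4,5], however their Lagrangians $L(F)$ are modified away from the cosmological solution.

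Next we prove (b). Put $f(s)=\rho(sW)=R(\sqrt s,\sqrt s,\sqrt s)$ and $h=h_1+h_2+h_3$. Summing (3.6) over $i$ gives
$$\tfrac12(3f-h)\le sf'\le3f-h.\tag{3.13}$$
For $s\ge1$, the upper bound and (3.7) give $(f/s^3)'\le-h(1)s^{-3}$. Integration to infinity yields $h(1)\le2f(1)$. The lower bound shows that $f/s$ is increasing wherever $f>h$.

Take $0<s\le1$. If $f>h$ on all of $[s,1]$, then $f(s)/s\le f(1)$. Otherwise let $\sigma$ be the first point of $[s,1]$ at which $f\le h$. Then
$$\frac{f(s)}s\le\frac{f(\sigma)}\sigma\le\frac{h(\sigma)}\sigma\le h(1)\le2f(1).$$
In both cases
$$\rho(sW)\le2s\,\rho(W).\tag{3.14}$$
Homogeneous Abelian fields in a flat Friedmann universe have $W\propto a^{-2}$, so $a^2\rho$ can at most double during the expansion. If they are the only source, $\dot a$ can never grow by more than a factor $\sqrt2$.

Finally, let $N\le2$. The Lorentz group acts on the vectors $Z^I=E^I+iB^I$ as $SO(3,\mathbb C)$. By continuity it suffices to treat generic fields, for which the $Z^I$ are linearly independent and orthogonal to some non-null complex vector. A Lorentz transformation aligns that vector with the third axis, so that $Z_3^I=0$.

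In this frame, infinitesimal complex rotations about the first two axes give $\delta Z_1^I=\delta Z_2^I=0$ and $\delta Z_3^I=\omega_1Z_2^I-\omega_2Z_1^I$. These variations fill $\mathbb C^N$, so the invariance of $L$ implies $D_3=0$. Hence $W_3=0$ and $h_3=0$, and (3.8) gives $p_3\ge0$.

Equation (2.5) now gives $\sum_i(\rho+p_i)=2(\rho+p_3)$, that is, $\rho-2\Lambda=p_3\ge0$. We also have $T^{01}=0$. All of this is preserved by boosts along the third axis and rotations about it. In one of these frames any given timelike vector is proportional to $u=e_0+\tau e_1$, with $0\le\tau<1$. Then
$$(T_{\mu\nu}-2\Lambda g_{\mu\nu})u^\mu u^\nu=(1-\tau^2)(\rho-2\Lambda)+\tau^2(\rho+p_1)\ge0,\tag{3.15}$$
which is the strong energy condition.

## IV. A causal origin for $\Lambda$

The case $N=3$ is different for a simple reason. The magnetic field of a wave satisfies $\delta B\,\mathbf n=0$, so it has rank at most two. On a background of rank three, stability therefore does not require $\rho$ to be convex in the direction $\delta B\propto B$. The difficulty is to use this freedom while keeping the theory causal for all other fields.

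We replace $\mathcal G$ by the two symmetric matrices of Lorentz scalars
$$\mathsf S=\tfrac12(EE^T-BB^T),\qquad \mathsf P=\tfrac12(EB^T+BE^T).\tag{4.1}$$
Let $V(\varepsilon,\theta)$ be a smooth function of symmetric $N\times N$ matrices, with $\varepsilon>0$. Suppose that it has a positive definite Hessian and compact sublevel sets. We take $L$ to be its Legendre transform,
$$L=\operatorname{tr}(\varepsilon\mathsf S+\theta\mathsf P)-V(\varepsilon,\theta),\qquad \nabla V=(\mathsf S,\mathsf P).\tag{4.2}$$
This is a smooth function on the open set of fields for which $(\mathsf S,\mathsf P)$ lies in the range of $\nabla V$. Equation (2.4) gives $\Lambda=V$, which is the matrix version of $\Lambda=\mathcal GY'-Y$. Auxiliary fields of this kind were used for Born–Infeld theories in [11].

From (4.2) we have $D=\varepsilon E+\theta B$. When $E$ is eliminated, the equations for $(\varepsilon,\theta)$ become the stationarity conditions for
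$$\rho(W)=\min_{\varepsilon,\theta}\Big[\tfrac12\sum_iW_i^T\mathcal MW_i+V\Big],\qquad
\mathcal M=\begin{pmatrix}\varepsilon^{-1}&-\varepsilon^{-1}\theta\\-\theta\varepsilon^{-1}&\varepsilon+\theta\varepsilon^{-1}\theta\end{pmatrix}.\tag{4.3}$$
The matrix $\mathcal M$ ranges over the positive symplectic matrices. Along a straight line in $(\varepsilon,\theta)$ it satisfies
$$W_i^T\ddot{\mathcal M}W_i=2\,(\dot\varepsilon E_i+\dot\theta B_i)^T\varepsilon^{-1}(\dot\varepsilon E_i+\dot\theta B_i)\ge0,\qquad E_i=\varepsilon^{-1}(D_i-\theta B_i).\tag{4.4}$$
The bracket in (4.3) thus has a positive definite Hessian and compact sublevel sets. It has a unique critical point, which depends smoothly on $W$. This proves (ii).

Our first choice is
$$V_0=\tfrac12\big(\|\mathcal M\|-\sqrt{2N}\big),\qquad\|\mathcal M\|^2=\operatorname{tr}\mathcal M^2.\tag{4.5}$$
The eigenvalues of $\mathcal M$ come in reciprocal pairs. Hence $V_0\ge0$, with equality only at $(\varepsilon,\theta)=(1,0)$, and (i) holds. In the Appendix we show that this theory is causal for every $N$, and that
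$$\rho-2\Lambda<\tfrac12\sqrt{2N}\qquad\text{when }D\times B=0.\tag{4.6}$$
By (4.3), $\rho$ is unbounded on magnetic fields. The coefficient $\frac12$ in (c) therefore cannot be lowered.

For $N=3$ we now add a term that the field itself switches on and off:
$$V=V_0+2\,\chi(\lambda/\lambda_0)\;\psi\big(\|\lambda\varepsilon-1\|^2+\|\theta\|^2\big),\qquad\lambda=\frac3{\operatorname{tr}\varepsilon}.\tag{4.7}$$
Here $\chi$ is smooth and nondecreasing, with $\chi=0$ below $1$ and $\chi=1$ above $2$. The function $\psi\ge0$ is smooth, equals $1$ near zero, and vanishes above $r^2$. We choose first $r$ small and then $\lambda_0$ large. The Appendix shows that $V$ then has a positive definite Hessian, and that the theory is causal.

The potential (4.7) is invariant under conjugation by $O(3)$, so the gauge group can be $SU(2)$ or $U(1)^3$. It gives $\Lambda\ge0$ for all fields. Since its minimum is still at $(1,0)$, we have $L=-\frac14F^I_{\mu\nu}F^{I\mu\nu}+O(F^4)$.

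Consider the isotropic state $D=0$, $B^I_i=\mathcal B\,\delta^I_i$. The minimum in (4.3) is unique, so it is invariant under conjugation and under $\theta\to-\theta$. Hence $\theta=0$, $\varepsilon=\lambda^{-1}$ and $E=0$. We obtain
$$\Lambda=\tfrac12\sqrt{3(\lambda^2+\lambda^{-2})}-\tfrac12\sqrt6+2\chi(\lambda/\lambda_0),\qquad \tfrac32\mathcal B^2=\lambda^2\,\frac{d\Lambda}{d\lambda}.\tag{4.8}$$
By the convexity of $V$ in $\varepsilon$, $\mathcal B$ increases strictly from $0$ to $\infty$ as $\lambda$ runs from $1$ to $\infty$. So does $\Lambda$.

For $\lambda>2\lambda_0$ we have $V=V_0+2$ near the minimum. Both $\rho$ and $\Lambda$ are then raised by $2$, and (4.6) gives
$$\rho+3p=2(\rho-2\Lambda)<\sqrt6-4<0.\tag{4.9}$$
The strong energy condition is violated.

For $U(1)^3$, this state with $\mathcal B=\mathcal B_0/a^2$ solves the gauge field equations. The scale factor follows from $3\dot a^2/a^2=8\pi G\rho$. By (4.9), $\ddot a>0$ from $a=0$ at least until $\lambda$ falls to $2\lambda_0$. From (4.8), $\Lambda$ decreases strictly with time, and
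$$\Lambda\propto a^{-2}\quad(a\to0),\qquad \Lambda\propto a^{-8},\quad\rho\propto a^{-4}\quad(a\to\infty).\tag{4.10}$$
For $SU(2)$, the isotropic potential $A^I_i=\phi(t)\delta^I_i$ has a field strength of the same form at an instant when $\dot\phi=0$. Such initial data give $\ddot a>0$ when the field is strong enough. This proves (d).

## V. Conclusion

We have shown that a gauge field can produce a decaying cosmological term, large enough to accelerate the universe, in a theory that is stable and causal for all field values. Three vector fields are necessary and sufficient for this. For any gauge group the term is at most $\frac7{10}$ of the energy density of the field. Slow-roll inflation and dark energy with $p\simeq-\rho$ are thus out of reach for this whole class.

The conditions (iii) and (iv) concern short waves, and we have not studied long-wavelength perturbations of the solution (4.10). Theories with further propagating fields, with derivatives of $F$, or with curvature couplings lie outside our assumptions. So does the anomaly-induced action discussed in [2].

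We have not found the optimal coefficient for $N\ge3$. The supremum of $\Lambda/\rho$ over all causal theories lies in $(\frac12,\frac7{10}]$, and our example exceeds $\frac12$ only slightly. It also remains open whether the bound on the growth of $\dot a$ that follows from (3.14) has a non-Abelian analogue.

## Appendix A

We verify (iii) and (iv) for the potentials (4.5) and (4.7). We write
$$\hat W_i=\mathcal M^{1/2}W_i,\qquad \Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},$$
with $\mathcal M$ evaluated on the background. The components of $D\times B$ are $W_i^T\Omega W_j$. Since $\mathcal M^{1/2}$ is symplectic, the passage to $\hat W$ leaves $J$ unchanged.

**1. For the theories (4.2), stability implies subluminality.** Holding $(\varepsilon,\theta)$ fixed in (4.3) gives an upper bound for $\rho$ that touches it at the background. In the variables $\hat W$ we thus have $K\le1$.

Let $c>1$. On the subspace $J=1$ we have $K-cJ\le1-c<0$. On the subspace $J=-1$ we have $K-cJ>K-vJ>0$. A symmetric form that has opposite definite signs on two complementary subspaces is nondegenerate, so $c$ is not a wave speed. The case $c<-1$ follows by exchanging the subspaces.

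**2. It is enough to find one frame in which $K>0$ for all $\mathbf n$.** The form $K-vJ$ is degenerate exactly when (2.6), with its constraints, has a nonzero plane wave with covector $k=\mathbf n\cdot d\mathbf x-v\,dt$. The existence of such a wave does not depend on the frame.

Suppose that $K>0$ for all $\mathbf n$ in the frame with time axis $u$. Then there is no wave with $k(u)=0$. In any other frame, let $\mathbf u$ be the three-velocity of $u$ and put $v=\mathbf n\cdot\mathbf u$. Then $|v|<1$ and $k(u)=0$, so $K-vJ$ is nondegenerate. It varies continuously over the connected set of frames and is positive in the first one. Hence it is positive in all of them, which is (iii).

**3. The potential $V_0$.** Convexity of the norm gives, along any curve,
$$\ddot V_0\ge\frac{\operatorname{tr}(\mathcal M\ddot{\mathcal M})}{2\|\mathcal M\|}.\tag{A.1}$$
Along a nonconstant straight line in $(\varepsilon,\theta)$, Eq. (4.4) shows that $\ddot{\mathcal M}$ is nonnegative and nonzero. Thus $V_0$ has a positive definite Hessian. Its sublevel sets are compact, because a bound on $\mathcal M$ also bounds $\mathcal M^{-1}$.

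Consider first a background with $D\times B=0$. For a symmetric matrix $Q$ write $Q'=\Omega Q\Omega^T$. The variations of $\mathcal M$ are given by $\mathcal M^{1/2}e^{tX}\mathcal M^{1/2}$, with $X$ symmetric and $X'=-X$. Put
$$\Gamma=\sum_i\hat W_i\hat W_i^T,\qquad \Pi=\frac{\mathcal M^2}{\|\mathcal M\|}.$$
Stationarity in (4.3) means that $\operatorname{tr}X(\Gamma+\Pi)=0$ for all such $X$. Equivalently, $\Gamma'-\Gamma=\Pi-\Pi'$.

Since $D\times B=0$, the nonnegative matrices $\Gamma$ and $\Gamma'$ satisfy $\Gamma\Gamma'=0$. The matrices $\Pi$ and $\Pi'=\mathcal M^{-2}/\|\mathcal M\|$ are positive definite and commute. Writing $|Q|=\sqrt{Q^2}$, we get
$$\Gamma+\Gamma'=|\Gamma'-\Gamma|=|\Pi-\Pi'|<\Pi+\Pi'.\tag{A.2}$$

By (A.1), the second variation of the bracket in (4.3), jointly in $W$ and $\mathcal M$, is at least
$$\sum_i|\delta\hat W_i+X\hat W_i|^2+\tfrac12\operatorname{tr}X^2(\Pi-\Gamma).\tag{A.3}$$
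Because $(X^2)'=X^2$, the last term equals $\frac14\operatorname{tr}X^2(\Pi+\Pi'-\Gamma-\Gamma')$. By (A.2) it is positive for $X\ne0$, so (A.3) is positive definite. The Hessian of $\rho$ is the minimum of the second variation over $X$, and is therefore positive definite too.

The trace of (A.2) gives $\operatorname{tr}\Gamma<\|\mathcal M\|$. Since $\rho-\Lambda=\frac12\operatorname{tr}\Gamma$, this proves (4.6).

For a general background we minimize a norm over its Lorentz orbit, a device familiar from invariant theory [12]. The matrices $\mathsf S,\mathsf P,\varepsilon,\theta$ are constant on the orbit. Take a sequence in the orbit along which $\operatorname{tr}\varepsilon(EE^T+BB^T)$ tends to its infimum. A subsequence converges to a field $F_*$ with the same $\mathsf S$ and $\mathsf P$, and $F_*$ minimizes this quantity on its own orbit.

The first variation of this quantity under boosts is proportional to $D\times B$, which must therefore vanish at $F_*$. The Hessian of $\rho$ is then positive definite at $F_*$, and hence at nearby points of the original orbit. Steps 1 and 2 give (iii) and (iv).

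**4. The potential (4.7).** The added term is nonnegative, so the sublevel sets remain compact. Outside its support, step 3 applies unchanged.

Take a point of the support, and let $\ell\ge\lambda_0$ be the value of $\lambda$ there. Holding $\ell$ fixed, introduce $\eta=\ell\varepsilon$ and $U(\eta,\theta)=V/\ell$. The point lies within distance $r$ of $(\eta,\theta)=(1,0)$. From the form of $\mathcal M$,
$$U=U_\infty+O(\lambda_0^{-1}),\qquad U_\infty=\tfrac12\Big(\operatorname{tr}\big[\eta^{-1}(1+\theta^2)\big]^2\Big)^{1/2}.\tag{A.4}$$
For fixed $r$, the estimate holds uniformly, together with its first and second derivatives. Indeed the added term has bounded derivatives in $(\eta,\theta)$, and it is divided by $\ell$.

With $\eta=1+x$, the expansion to second order is
$$U_\infty=\tfrac{\sqrt3}2\Big[1-\tfrac13\operatorname{tr}x+\tfrac12\operatorname{tr}x^2-\tfrac1{18}(\operatorname{tr}x)^2+\tfrac13\operatorname{tr}\theta^2+\dots\Big].\tag{A.5}$$
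Its Hessian has the eigenvalue $\sqrt3/2$ on traceless $x$, and the eigenvalue $1/\sqrt3$ on $x\propto1$ and on $\theta$. By taking $r$ small and then $\lambda_0$ large, we bring the first and second derivatives of $U$ as close as we wish to those of $U_\infty$ at $(1,0)$, uniformly on the support. In particular, $V$ has a positive definite Hessian.

Put $B=\ell b$, and let $\operatorname{sym}$ denote the symmetric part of a matrix. The equations $\nabla V=(\mathsf S,\mathsf P)$ become
$$\tfrac12(\ell^{-2}EE^T-bb^T)=\partial_\eta U,\qquad \operatorname{sym}(Eb^T)=\partial_\theta U.\tag{A.6}$$
In the limit (A.5), with $\ell^{-1}=0$, they are solved by $E=0$ and $b=3^{-1/4}\,1$. Their linearization there is invertible on symmetric $E$ and $b$. By the implicit function theorem, (A.6) has a solution close to this one at every point of the support.

For this solution, $Z=E+iB$ is an invertible matrix with $ZZ^T=2(\mathsf S+i\mathsf P)$. Any other field with the same invariants is $ZO$, with $O\in O(3,\mathbb C)$. It differs from $Z$ by a Lorentz transformation and possibly a sign. Since $L$ is even in $F$, step 2 shows that we need only examine the solution just found.

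From $\rho=E\cdot D-L$, the Hessian of $\rho$ is
$$\rho''[\delta W]=L_{EE}[\delta E]-L_{BB}[\delta B].\tag{A.7}$$
The first term is positive definite, because $\varepsilon>0$ and $L$ is convex in $(\mathsf S,\mathsf P)$. For the second term, (4.2) gives
$$-\ell^{-1}L_{BB}[\ell\,\delta b]=\operatorname{tr}(\eta\,\delta b\,\delta b^T)-(U'')^{-1}\big[-\operatorname{sym}(b\,\delta b^T),\ \operatorname{sym}(E\,\delta b^T)\big],\tag{A.8}$$
where $(U'')^{-1}[\,\cdot\,]$ is the quadratic form of the inverse Hessian.

Split $\delta b$ into a multiple of the identity, a traceless symmetric part $\delta b_0$, and an antisymmetric part $\delta b_A$. In the limit (A.5), the right side of (A.8) is
$$\|\delta b_A\|^2+\tfrac13\|\delta b_0\|^2.\tag{A.9}$$
This vanishes only on multiples of the identity. It therefore has a positive minimum on the compact set of unit matrices of rank at most two.

By continuity, (A.8) is positive on that set for $r$ small and $\lambda_0$ large. Every $\delta B$ with $\delta B\,\mathbf n=0$ has rank at most two, so (A.7) gives $K>0$ for all $\mathbf n$. Steps 1 and 2 complete the proof.

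## References

[1] S. Weinberg, Rev. Mod. Phys. **61**, 1 (1989).

[2] M. Novello, J. Barcelos-Neto and J. M. Salim, *A model for time-dependent cosmological constant*, hep-th/0006061; see also hep-th/0202169.

[3] K. Hammer, P. Jiroušek and A. Vikman, *Axionic cosmological constant*, arXiv:2001.03169.

[4] A. Maleknejad and M. M. Sheikh-Jabbari, arXiv:1102.1513 and arXiv:1102.1932; A. Mehrabi, A. Maleknejad and V. Kamali, arXiv:1510.00838.

[5] F. Piazza, D. Pirtskhalava, R. Rattazzi and O. Simon, *Gaugid inflation*, arXiv:1706.03402.

[6] R. Namba, E. Dimastrogiovanni and M. Peloso, *Gauge-flation confronted with Planck*, arXiv:1308.1366.

[7] G. O. Schellstede, V. Perlick and C. Lämmerzahl, Annalen Phys. **528**, 738 (2016), arXiv:1604.02545.

[8] J. G. Russo and P. K. Townsend, *Causality and energy conditions in nonlinear electrodynamics*, arXiv:2404.09994; see also arXiv:2601.07789.

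[9] S. Dubovsky, T. Grégoire, A. Nicolis and R. Rattazzi, *Null energy condition and superluminal propagation*, hep-th/0512260.

[10] I. Bialynicki-Birula, in *Quantum Theory of Particles and Fields*, eds. B. Jancewicz and J. Lukierski (World Scientific, 1983), p. 31.

[11] L. Andrianopoli, R. D'Auria and M. Trigiante, *On the dualization of Born-Infeld theories*, arXiv:1412.6786; B. L. Cerchiai and M. Trigiante, arXiv:1609.07399.

[12] G. Kempf and L. Ness, Lecture Notes in Mathematics **732** (Springer, 1979), p. 233.
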